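\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{as}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[Propagation estimates for two-cluster channels]
{A Short Proof of the Propagation Estimates for Two-cluster Scattering
Channels of N-body Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ashida's minimal velocity estimate for two-cluster
scattering channels of $N$-body Schr\"odinger operators, for the same
potentials and the same range of indices. The component of a solution in the
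channel obeys a one-body equation with a small force, and Duhamel's formula
shows that it is close to a free wave. No positive commutator is constructed
for the channel, and there is no induction on the rate of decay. The same
approximation gives the maximal velocity estimate and the microlocal estimate
for the direction of motion.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the estimates
\[
B(t)\pi_\alpha e^{-itH}f(H)\jb{x}^{-s'}=O(t^{-s}),
\qquad 0<s<\min\{s',\rho\},
\]
due to Ashida \cite{As}. The operator $H$ is an $N$-body Hamiltonian whose
pair potentials decay like $|x|^{-\rho}$, $\rho>0$, and may have local
singularities. The projection $\pi_\alpha$ puts each of two clusters in a bound
state, with total internal energy $\lambda_\alpha$. The cutoff $B(t)$ lives in
a classically forbidden part of the phase space of their relative motion.

Asymptotic completeness describes a scattering state at large times as a
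superposition of channels (see \cite{DG}). At energy $E$ the two clusters of
the channel $\alpha$ should separate radially with speed
$2\sqrt{E-\lambda_\alpha}$, and the estimates above give a rate for this. The
general minimal velocity bounds of Sigal--Soffer \cite{SS}, Skibsted
\cite{Sk}, G\'erard \cite{Ge} and Hunziker--Sigal--Soffer \cite{HSS} do not
distinguish between channels, so they detect only the speed of the slowest
open one. Earlier estimates in two-cluster regions are due to G\'erard
\cite{Ge} and Wang \cite{Wa}; their scope is discussed in
\cite[Remark 2.12 and Section 6]{As}.

The proof in \cite{As} starts from Skibsted's general bound and runs his
positive commutator method again inside the channel. The Heisenberg derivative
of a function of the intercluster dilation generator is expanded into fourteen
terms, which are controlled by an induction on the order of the function and a
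further iteration in the long-range case. The procedure is repeated for a
function of the position, and once more, with a new observable, for the
direction of motion and the maximal velocity.

Our argument works with one final time $T$ and one length $L=T^\kappa$, where
$\kappa<1$ is close to $1$. The part of the initial state outside the ball
$|x|\le L$ has norm $O(L^{-s'})$ and is discarded. By time $t_0=\sqrt{LT}$ the
remaining part has left this ball, but it has travelled only a distance
$o(T)$. From then on the force between the clusters and the coupling to other
channels are both $O(L^{-1-\rho})$. Hence the channel component at time $T$ is
a free wave issued from near the origin, up to an error $O(TL^{-1-\rho})$
(Proposition \ref{free}). All three estimates follow from this by integration
by parts.

The only input from $N$-body scattering theory is that the state leaves the
ball (Lemma \ref{escape}). This is a weak form of the bound of Skibsted that is
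also assumed in \cite{As}, and it says nothing about channels or their speeds.

The individual tools are familiar. Comparing $x$ with $2tD$ and bounding free
waves by non-stationary phase belong to the method of Enss \cite{En1}, who also
treated two-cluster scattering \cite{En2}. Cutting off a long-range potential
on a time-dependent scale is standard \cite{DG}, as is the reduction of a
two-cluster problem to a one-body problem (see \cite{SW}). The gain of one
power of $|x|$ in the coupling between channels is used in \cite{Wa,As}. Our
contribution is the observation that, on the scales above, these tools alone
give the full range $s<\min\{s',\rho\}$.

Section \ref{s2} contains the notation and the statements. The minimal velocity
estimate is proved in Section \ref{s3} and the other two estimates in Section
\ref{s4}. Section \ref{s5} comments on the hypotheses. The Appendix derives
Lemma \ref{escape} from published results of Mourre theory. No result of
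\cite{As} is used.

\section{Preliminaries and main results}\label{s2}

For $N\ge2$ particles in $\mathbb R^\nu$ with masses $m_i$, let
$X=\{x\in\mathbb R^{N\nu}\mid\sum m_ix_i=0\}$ carry the metric
$\sum 2m_i|x_i|^2$. On $\cH=L^2(X)$ we consider
\[
H=-\Delta+\sum_{i<j}V_{ij}(x_i-x_j),
\]
where the potentials are real and satisfy the hypothesis of \cite{As}.

\begin{as}\label{pot}
\begin{itemize}
\item[(1)] Each $V_{ij}(1-\Delta)^{-1}$ is compact on $L^2(\mathbb R^\nu)$.
\item[(2)] For some $R_0,\rho>0$, each $V_{ij}(z)$ is smooth for $|z|>R_0$, and
$\partial^\beta V_{ij}(z)=O(|z|^{-\rho-|\beta|})$ at infinity for all $\beta$.
\end{itemize}
\end{as}

The domain of $H$ is the Sobolev space $\cH^2$ of order two, whose norm we write
$\|\cdot\|_2$. For a partition $a$ of the particles into $\#a$ clusters, $X_a$
is the subspace on which particles of the same cluster coincide, and $X^a$ is
its orthogonal complement. Writing $x=x^a+x_a$ and $D_a=-i\nabla_{x_a}$, we have
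\[
H=H^a+D_a^2+I_a .
\]
Here $H^a$ is the internal Hamiltonian on $L^2(X^a)$, and $I_a$ is the sum of
the potentials between particles of different clusters. The set of thresholds
$\cT=\bigcup_{\#a\ge2}\sigma_{\rm pp}(H^a)$ is closed, and the eigenvalues of
$H$ can accumulate only at $\cT$ (see the Appendix).

From now on $\#a=2$ and $\lambda_\alpha$ is a discrete eigenvalue of $H^a$. We
let $\pi_\alpha$ be the orthogonal projection onto any subspace of its
eigenspace, for instance the span of one eigenfunction, tensored with the
identity on $L^2(X_a)$. These eigenfunctions decay exponentially \cite{CT}, so
$\pi_\alpha\jb{x^a}^r$ is bounded for every $r$.

Let $P_c$ be the projection onto the continuous subspace of $H$. Our energy
cutoffs $f$ will satisfy
\begin{equation}\label{nobound}
\pi_\alpha f(H)(1-P_c)=0 .
\end{equation}
This is automatic if $\supp f$ contains no eigenvalue of $H$. As in \cite{As},
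$\chi(\mu<-\epsilon)$ denotes a smooth function of $\mu$ equal to $1$ for
$\mu<-2\epsilon$ and to $0$ for $\mu>-\epsilon$. The estimates below hold in
operator norm as $t\to\infty$.

\begin{thm}[minimal velocity estimate]\label{min}
Suppose Assumption \ref{pot}. Let $E>\lambda_\alpha$, $E\notin\cT$ and
$\epsilon>0$. Let $f\in C_0^\infty(\mathbb R\setminus\cT)$ be supported in
$(E-\epsilon,E+\epsilon)$ and satisfy \eqref{nobound}. Then for
$0<s<\min\{s',\rho\}$,
\begin{equation}\label{emin}
\chi\Big(\frac{x_a^2}{4t^2}-(E-\lambda_\alpha)<-\epsilon\Big)
\pi_\alpha e^{-itH}f(H)\jb{x}^{-s'}=O(t^{-s}).
\end{equation}
\end{thm}

\begin{rem}\label{nec}
Condition \eqref{nobound} is not written in \cite[Theorem 2.2]{As}, but it is
necessary. If $2\epsilon<E-\lambda_\alpha$, the cutoff in \eqref{emin} tends
strongly to $1$. By density, \eqref{emin} implies that
$\chi(\cdots)\pi_\alpha e^{-itH}f(H)\to0$ strongly, and applying this to the
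eigenfunctions of $H$ gives \eqref{nobound}. Thus Theorem \ref{min} contains
that theorem in every case in which it is true. The proof in \cite{As} tacitly
assumes that $E$ is not an eigenvalue of $H$, since Lemma 3.2 there fails at
eigenvalues.
\end{rem}

For a symbol $b(x_a,\xi_a)$ we write $b(x_a,D_a)$ for its standard (left)
quantization.

\begin{thm}\label{dir}
Suppose Assumption \ref{pot}. Let $p(x_a,\xi_a)$ be bounded with all its
derivatives and supported in
$\{x_a\cdot\xi_a<(1-\epsilon_1)|x_a||\xi_a|\}$ for some $\epsilon_1>0$. Let
$f\in C_0^\infty(\mathbb R\setminus\cT)$ satisfy \eqref{nobound}. Then for
$0\le l<s<\min\{s',\rho\}$,
\begin{equation}\label{edir}
\jb{x_a}^lp(x_a,D_a)\pi_\alpha e^{-itH}f(H)\jb{x}^{-s'}=O(t^{-s+l}).
\end{equation}
\end{thm}

This includes all $f\in C_0^\infty(0,\infty)$, as in \cite[Theorem 2.4]{As},
when $H$ has no positive thresholds or eigenvalues. That property is implicit
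in \cite{As} and follows from unique continuation \cite{FH,AIIS}.

\begin{thm}[maximal velocity estimate]\label{max}
Under the hypotheses of Theorem \ref{min}, for $0\le l<s<\min\{s',\rho\}$,
\begin{equation}\label{emax}
\jb{x_a}^l\chi\Big(E-\lambda_\alpha-\frac{x_a^2}{4t^2}<-\epsilon\Big)
\pi_\alpha e^{-itH}f(H)\jb{x}^{-s'}=O(t^{-s+l}).
\end{equation}
\end{thm}

\section{Proof of Theorem \ref{min}}\label{s3}

We abbreviate $y=x_a$, $D=D_a$, $\pi=\pi_\alpha$ and $h=D^2+\lambda_\alpha$.
The symbol $\one(\cdots)$ denotes an indicator function or a spectral
projection, and $\one_L=\one(|x|\le L)$. We use the usual elliptic estimate
\begin{equation}\label{ell}
\|\jb{x}^rv\|_2\le C_r\big(\|\jb{x}^rHv\|+\|\jb{x}^rv\|\big),
\qquad v\in\cH^2,\ r\in\mathbb R,
\end{equation}
which holds because $\jb{x}^rH\jb{x}^{-r}-H$ is a first order operator with
bounded coefficients.

We begin with two rough facts about the full evolution. The first is a standard
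moment bound (compare \cite{RS}).

\begin{lem}\label{weight}
For $k\in C_0^\infty(\mathbb R)$ and $r\ge0$, the operator
$\jb{x/R}^re^{-itH}k(H)\jb{x/R}^{-r}$ is bounded uniformly in $t\in\mathbb R$
and $R\ge\max\{1,|t|\}$.
\end{lem}

\begin{proof}
Put $w_r=\jb{x/R}^r$ and $G=(H-z)^{-1}$, with $z$ in a bounded subset of
$\mathbb C\setminus\mathbb R$. We have $w_rG-Gw_r=G[H,w_r]G$, as is justified by
first cutting off $w_r$ at large $|x|$. Moreover
\[
[H,w_r]v=-2\operatorname{div}(v\nabla w_r)+v\Delta w_r,\qquad
|\nabla w_r|+|\Delta w_r|\le CR^{-1}w_{r-1}.
\]
Hence, starting from $0\le r\le1$ and raising $r$ in steps of one,
\begin{equation}\label{res}
\|w_rGw_r^{-1}-G\|
\le CR^{-1}|\operatorname{Im}z|^{-1}\|w_{r-1}Gw_r^{-1}\|
\le CR^{-1}|\operatorname{Im}z|^{-r-2}.
\end{equation}
The Helffer--Sj\"ostrand formula now gives
$\|w_rk(H)w_r^{-1}-k(H)\|\le C/R$. Apply this also to a real
$k_1\in C_0^\infty(\mathbb R)$ with $k_1(\mu)=\mu$ on $\supp k$. It follows
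that $\|w_re^{-itk_1(H)}w_r^{-1}\|\le e^{C|t|/R}$, and
$e^{-itH}k(H)=e^{-itk_1(H)}k(H)$.
\end{proof}

\begin{lem}\label{escape}
For $f\in C_0^\infty(\mathbb R\setminus\cT)$ and $n\in\mathbb N$,
\[
\|\one_Le^{-itH}f(H)P_c\one_L\|\le C_n(L/t)^n,\qquad 1\le L\le t.
\]
\end{lem}

We need only that this norm is $O(t^{-\infty})$ when $L$ is at most a fixed
power of $t$ smaller than $1$. Away from eigenvalues, that is immediate from
Skibsted's minimal velocity bound \cite[Theorem 3.3]{Sk}. As that bound is
stated for positive energies, we prove the lemma in the Appendix, including
negative energies and embedded eigenvalues.

The next lemma is where $\#a=2$ is used.

\begin{lem}\label{coupling}
There is a real $W\in C^\infty(X_a)$ with
$|W(y)|+\jb{y}|\nabla W(y)|\le C\jb{y}^{-\rho}$ such that
\[
\|\pi(I_a-W)v\|\le C\|\jb{x}^{-1-\rho}v\|_2,\qquad v\in\cH^2 .
\]
\end{lem}

\begin{proof}
If $i$ and $j$ lie in different clusters, the map $x\mapsto x_i-x_j$ is
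injective on $X_a$. So for small $c$ and large $R_1$, all such pairs satisfy
$|x_i-x_j|\ge c|y|>2R_0$ on
\[
\Omega=\{|y|\ge R_1,\ |x^a|\le c|y|\}.
\]
Let $W$ be smooth and equal to the restriction of $I_a$ to $X_a$ for
$|y|\ge R_1$. On $\Omega$ the mean value theorem gives
$|I_a(x)-W(y)|\le C|x^a|\jb{x}^{-1-\rho}$. Off $\Omega$ we have
$\jb{x}\le C\jb{x^a}$. Therefore, everywhere,
\[
|I_a-W|\le C\jb{x^a}^{1+\rho}(1+|I_a|)\jb{x}^{-1-\rho}.
\]
The lemma follows, since $\pi\jb{x^a}^{1+\rho}$ is bounded and $I_a$ is bounded
from $\cH^2$ to $\cH$.
\end{proof}

Fix $0<\kappa<1$, and for large $T$ set
\[
L=T^\kappa,\qquad t_0=\sqrt{LT}.
\]
Both $L/t_0$ and $t_0/T$ equal $T^{-(1-\kappa)/2}$. Constants may depend on
$\kappa$ but not on $T$. The following proposition is the main step.

\begin{prop}\label{free}
Let $f\in C_0^\infty(\mathbb R\setminus\cT)$ satisfy \eqref{nobound}, let
$f_1\in C_0^\infty(\mathbb R)$ equal $1$ on $\supp f$, and let $\delta>0$. For
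all large $T$ and all $\varphi\in\cH$ with $\|\varphi\|\le1$ there is
$v_0\in\cH$, supported in $\{|y|\le\delta T\}$, such that $\|v_0\|\le C$ and
\[
\big\|\pi e^{-iTH}f(H)\one_L\varphi-f_1(h)e^{-i(T-t_0)D^2}v_0\big\|
\le CTL^{-1-\rho}.
\]
\end{prop}

\begin{proof}
Put $\psi(t)=e^{-itH}f(H)P_c\one_L\varphi$ and $u(t)=\pi\psi(t)$. By
\eqref{nobound} we also have $u(t)=\pi e^{-itH}f(H)\one_L\varphi$.

\smallskip
\emph{Step 1: the one-body equation.}
Let $t_0\le t\le2T$. Lemma \ref{escape}, applied to $f(\mu)$ and to
$\mu f(\mu)$, shows that $\one_L\psi(t)$ and $\one_LH\psi(t)$ are
$O(T^{-\infty})$. By \eqref{ell} and Lemma \ref{coupling},
\[
\|\pi(I_a-W)\psi(t)\|\le CL^{-1-\rho}.
\]
Take a real $\eta\in C_0^\infty(\{|y|<1/2\})$ equal to $1$ near $0$, and put
$W_L=(1-\eta(y/L))W$. Then
\begin{equation}\label{WL}
|W_L|\le CL^{-\rho},\qquad|\nabla W_L|\le CL^{-1-\rho}.
\end{equation}
On the support of $W-W_L$, either $|x|\le L$ or $|x^a|\ge L/2$. Since
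$\|\pi\one(|x^a|\ge L/2)\|=O(L^{-\infty})$, we get
$\pi(W-W_L)\psi(t)=O(T^{-\infty})$. Applying $\pi$ to $i\partial_t\psi=H\psi$
therefore gives
\begin{equation}\label{eff}
i\partial_tu=(h+W_L)u+q(t),\qquad \|q(t)\|\le CL^{-1-\rho},
\qquad t_0\le t\le2T.
\end{equation}

\smallskip
\emph{Step 2: the energy.}
Write $f_1(\mu)=\int\gamma(\sigma)e^{-i\sigma\mu}\,d\sigma$ with $\gamma$ a
Schwartz function. Since $f_1(H)\psi(T)=\psi(T)$,
\[
u(T)-f_1(h)u(T)
=\int\gamma(\sigma)\big(u(T+\sigma)-e^{-i\sigma h}u(T)\big)\,d\sigma .
\]
For $|\sigma|\le T/2$ the bracket has norm at most $C|\sigma|L^{-\rho}$, by
\eqref{WL}, \eqref{eff} and Duhamel's formula. For other $\sigma$ it is bounded.
Hence
\begin{equation}\label{energy}
\|u(T)-f_1(h)u(T)\|\le CL^{-\rho}\le CTL^{-1-\rho}.
\end{equation}

\smallskip
\emph{Step 3: the position.}
Take $F\in C_0^\infty(\{|y|<\delta\})$ equal to $1$ near $0$, and write
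$F(y)=\int\hat F(\zeta)e^{i\zeta\cdot y}\,d\zeta$. For $t_0\le t\le T$ put
\[
F_t=e^{-i(t-t_0)D^2}F(y/T)e^{i(t-t_0)D^2}
=\int\hat F(\zeta)\,e^{i\zeta\cdot(y-2(t-t_0)D)/T}\,d\zeta .
\]
The exponential under the integral is a translation by $2(t-t_0)\zeta/T$
followed by multiplication by a function of modulus one. Its commutator with
$W_L$ thus has norm at most $2|\zeta|\sup|\nabla W_L|$, and
\[
\|[W_L,F_t]\|\le CL^{-1-\rho}.
\]
The operator $F_t$ preserves the domain of $h$, and $i\partial_tF_t=[h,F_t]$.
So, by \eqref{eff}, the vector $v=(1-F_t)u$ satisfies
\[
i\partial_tv=(h+W_L)v+[W_L,F_t]u+(1-F_t)q .
\]
As $h+W_L$ is self-adjoint, $\|v(T)\|\le\|v(t_0)\|+CTL^{-1-\rho}$. Now
\[
v(t_0)=\pi\,(1-F(y/T))\,e^{-it_0H}f(H)\one_L\varphi ,
\]
and $|x|\ge cT$ on the support of $1-F(y/T)$. Lemma \ref{weight} with
$R=t_0\ge L$ gives $\|v(t_0)\|\le C_r(t_0/T)^r$ for every $r$. Thus
\begin{equation}\label{position}
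\|u(T)-F_Tu(T)\|\le CTL^{-1-\rho}.
\end{equation}

By \eqref{energy} and \eqref{position},
$u(T)=f_1(h)F_Tu(T)+O(TL^{-1-\rho})$. This is the assertion, with
$v_0=F(y/T)e^{i(T-t_0)D^2}u(T)$.
\end{proof}

\begin{lem}\label{phase}
Let $f\in C_0^\infty(\mathbb R\setminus\cT)$ satisfy \eqref{nobound}. Let
$b_t(y,\xi)$, $t\ge1$, be bounded with all its derivatives in $(y,\xi)$,
uniformly in $t$. Suppose that for some $\delta>0$,
\begin{equation}\label{forb}
b_t(y,\xi)=0\quad\text{if}\quad
\operatorname{dist}(\xi^2+\lambda_\alpha,\supp f)\le\delta
\ \text{ and }\ |y-2t\xi|\le3\delta t.
\end{equation}
Then $\|b_T(y,D)\pi e^{-iTH}f(H)\one_L\|\le CTL^{-1-\rho}$ for large $T$.
\end{lem}

\begin{proof}
Apply Proposition \ref{free} with $f_1$ supported within distance $\delta$ of
$\supp f$. The operators $b_T(y,D)$ are uniformly bounded by the
Calder\'on--Vaillancourt theorem. So it suffices to show that
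\[
b_T(y,D)f_1(h)e^{-i(T-t_0)D^2}\one(|y|\le\delta T)=O(T^{-\infty})
\]
on $L^2(X_a)$. For $|y'|\le\delta T$ the kernel of this operator is
\[
(2\pi)^{-\nu}\int e^{i\Phi}\,b_T(y,\xi)f_1(\xi^2+\lambda_\alpha)\,d\xi,
\qquad\Phi=(y-y')\cdot\xi-(T-t_0)\xi^2 .
\]
On the support of the integrand, $\xi$ is bounded and $|y-2T\xi|\ge3\delta T$.
As $t_0=o(T)$, we have there both $|\nabla_\xi\Phi|\ge\delta T$ and
$|\nabla_\xi\Phi|\ge|y|-CT$, hence $|\nabla_\xi\Phi|\ge c(T+|y|)$. The second
derivatives of $\Phi$ are $O(T)$ and the higher ones vanish. Integration by
parts bounds the kernel by $C_n(T+|y|)^{-n}$ for every $n$, so its
Hilbert--Schmidt norm is $O(T^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{min}]
Let $b_t$ be the cutoff in \eqref{emin}. It is a fixed smooth function of $y/t$,
and $(y/2t)^2+\lambda_\alpha\le E-\epsilon$ on its support. Since $\supp f$ is a
compact subset of $(E-\epsilon,\infty)$, \eqref{forb} holds for small $\delta$.
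Split the weight as
\[
\jb{x}^{-s'}=\one_L\jb{x}^{-s'}+(1-\one_L)\jb{x}^{-s'}.
\]
The second term has norm at most $L^{-s'}$. By Lemma \ref{phase}, the left side
of \eqref{emin} at $t=T$ has norm at most
\begin{equation}\label{two}
C\big(TL^{-1-\rho}+L^{-s'}\big)
=C\big(T^{1-\kappa(1+\rho)}+T^{-\kappa s'}\big).
\end{equation}
As $s<\min\{s',\rho\}$, this is $O(T^{-s})$ for $\kappa$ close enough to $1$.
\end{proof}

\section{Proof of Theorem \ref{dir} and Theorem \ref{max}}\label{s4}

It remains to insert the weight $\jb{y}^l$ in Lemma \ref{phase}.

\begin{lem}\label{weighted}
Under the hypotheses of Lemma \ref{phase}, for $0\le l<s<\min\{s',\rho\}$,
\[
\jb{y}^lb_t(y,D)\pi e^{-itH}f(H)\jb{x}^{-s'}=O(t^{-s+l}).
\]
\end{lem}

\begin{proof}
Put $S=b_T(y,D)\pi e^{-iTH}f(H)$. The commutator of $b_T(y,D)$ with a coordinate
of $y$ is $i$ times the quantization of a $\xi$-derivative of $b_T$. Hence
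$\jb{y/T}^rb_T(y,D)\jb{y/T}^{-r}$ is uniformly bounded for even integers
$r\ge0$, and by interpolation for all $r\ge0$. Since $\pi$ commutes with $y$,
Lemma \ref{weight} yields
\begin{equation}\label{Sr}
\|\jb{y/T}^rS\jb{x/T}^{-r}\|\le C_r,\qquad r\ge0 .
\end{equation}
For $|x|>L$ we have $\jb{x/T}\le2|x|/L$. As $l<s'$, \eqref{Sr} with $r=l$ gives
\[
\|\jb{y/T}^lS(1-\one_L)\jb{x}^{-s'}\|\le CL^{-s'} .
\]
For the other part, put $\Lambda=T/L=T^{1-\kappa}$ and use
$\jb{y/T}^l\le\Lambda^l+\Lambda^{l-r}\jb{y/T}^r$ for $r\ge l$. By Lemma
\ref{phase} and \eqref{Sr},
\[
\|\jb{y/T}^lS\one_L\|\le C\Lambda^{l+1}L^{-\rho}+C_r\Lambda^{l-r}.
\]
Both bounds are $O(T^{-s})$ if we choose first $\kappa$ close to $1$ and then
$r$ large. Finally, $\jb{y}\le T\jb{y/T}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dir}]
Take $b_t=p$. Since $\lambda_\alpha\in\cT$, it is not in $\supp f$. For small
$\delta$ the two conditions in \eqref{forb} therefore force $|\xi|$ to be
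bounded away from $0$ and the angle between $y$ and $\xi$ to be $O(\delta)$.
Thus $p$ vanishes there, and Lemma \ref{weighted} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{max}]
Let $b_t$ be the cutoff in \eqref{emax}. On its support
$(y/2t)^2+\lambda_\alpha\ge E+\epsilon$, while $\supp f$ is a compact subset of
$(-\infty,E+\epsilon)$. So \eqref{forb} holds for small $\delta$, and Lemma
\ref{weighted} applies.
\end{proof}

\section{Concluding remarks}\label{s5}

(i) The two restrictions on $s$ come from the two terms of \eqref{two}. The term
$L^{-s'}$ is the tail of the initial state. The term $TL^{-1-\rho}$ is the
accumulated effect of the intercluster force and of transitions between
channels. This agrees with the heuristic discussion in \cite[Section 6]{As}. We
do not address the sharpness of $s<\rho$, nor the estimates of \cite{As} for
almost invariant subspaces.

(ii) Condition \eqref{nobound} can be dropped from Theorem \ref{max}. The
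eigenfunctions of $H$ with eigenvalue in $\supp f$ span a finite-dimensional
space and decay exponentially \cite{FH,AIIS}. Hence they contribute
$O(t^{-\infty})$ to \eqref{emax}, and Lemma \ref{weight} remains true with
$f(H)P_c$ in place of $k(H)$. The proofs above then apply to $f(H)P_c$ without
\eqref{nobound}.

\appendix
\section{Proof of Lemma \ref{escape}}

We write $\ad_A^n$ for the $n$-fold commutator with $A$, and we quote three
results.

\smallskip
\noindent\textbf{(M)} \emph{The Mourre estimate for Graf's vector field}
(\cite{Gr}, \cite[Appendix B]{Sk}; see also \cite[Sections 1 and 2]{AIIS}).
Under Assumption \ref{pot}, $\cT$ is closed, and the eigenvalues of $H$ outside
$\cT$ have finite multiplicity and can accumulate only at $\cT$. For each
$E\notin\cT$ there is a smooth vector field $\omega=(\omega_1,\dots,\omega_N)$
on $X$ with the following properties.
\begin{itemize}
\item[(a)] All the functions $\partial^\beta(x\cdot\nabla)^n(\omega(x)-x)$ are
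bounded.
\item[(b)] $\omega_i(x)=\omega_j(x)$ whenever $|x_i-x_j|\le R_0+1$.
\item[(c)] For $A=-\frac i2(\omega\cdot\nabla+\nabla\cdot\omega)$ there are an
open interval $J\ni E$, a number $\theta>0$ and a compact operator $K$ such that
\[
\one(H\in J)\,i[H,A]\,\one(H\in J)\ge\theta\,\one(H\in J)+K .
\]
\end{itemize}

\noindent\textbf{(E)} \emph{Regularity of eigenvectors} (\cite{CGH}, Theorem 1.4
in the arXiv version). Let $H$ and $A$ be self-adjoint. Suppose that
$e^{i\sigma A}$ preserves the domain of $H$, that every $\ad_A^n(H)$ is
$H$-bounded, and that the inequality in (c) holds. Then every eigenvector of $H$
with eigenvalue $E$ lies in the domain of every power of $A$.

\smallskip
\noindent\textbf{(P)} \emph{Abstract propagation} (\cite[Theorem 1.1]{HSS}). Let
$\tilde H$ and $A$ be self-adjoint, with $\ad_A^n(k(\tilde H))$ bounded for all
$n$ and all $k\in C_0^\infty(\mathbb R)$. Suppose that $\tilde H$ satisfies the
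inequality in (c) with $K=0$. Then for $f\in C_0^\infty(J)$,
$0<\vartheta<\theta$ and every $n$,
\[
\|\one(A<\mu+\vartheta t)\,e^{-it\tilde H}f(\tilde H)\,\one(A>\mu)\|
\le C_nt^{-n},\qquad t\ge1,
\]
uniformly in $\mu\in\mathbb R$.

\smallskip
Fix $E\notin\cT$ and take $A$ from (M). By (a), the flow of $\omega$ is complete
and has bounded derivatives at each time. So $A$ is self-adjoint and
$e^{i\sigma A}$ preserves $\cH^2$. The functions with the boundedness property
in (a) form an algebra that is stable under $\partial$ and $\omega\cdot\nabla$.
It contains the derivatives of $\omega$, and by (b) it contains
$\omega\cdot\nabla V_{ij}$. Thus for $n\ge1$, $\ad_A^n(H)$ is a second order
differential operator with bounded coefficients. In particular every
$\ad_A^n(k(H))$ is bounded, by the Helffer--Sj\"ostrand formula.

The following fact is standard (compare \cite{JMP}).

\begin{lem}\label{Ax}
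For $k\in C_0^\infty(\mathbb R)$ and $n\in\mathbb N$, the operator
$A^nk(H)\jb{x}^{-n}$ is bounded.
\end{lem}

\begin{proof}
For $r\ge0$ put $\cH_r=\jb{x}^{-r}\cH$ and $\cH^2_r=\jb{x}^{-r}\cH^2$. By
\eqref{res} and \eqref{ell}, $G=(H+i)^{-1}$ is bounded from $\cH_r$ to
$\cH_r^2$. So is $\ad_A^m(G)$, which is a linear combination of products
$G\ad_A^{m_1}(H)G\cdots G$. Also $A$ is bounded from $\cH^2_{r+1}$ to $\cH_r$.
For $1\le j\le n$,
\[
A^jG^n=\sum_{m=0}^{j-1}c_{jm}\,A\ad_A^m(G)\,A^{j-1-m}G^{n-1}
\]
with numerical coefficients $c_{jm}$. By induction on $n$, $A^jG^n$ is bounded
from $\cH_{r+n}$ to $\cH_r$ for all $j\le n$ and $r\ge0$. Finally
$k(H)=G^n(H+i)^nk(H)$, and $(H+i)^nk(H)$ is bounded on $\cH_n$ by Lemma
\ref{weight}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{escape}]
By a partition of unity we may assume that $f$ is supported in as small an
interval $J$ around $E$ as we wish. Put $P=\one(H=E)$, which is zero unless $E$
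is an eigenvalue, and let $\tilde H=H+P$. For small $J$,
\[
Q:=\one(\tilde H\in J)=\one(H\in J\setminus\{E\}),\qquad
U:=e^{-itH}f(H)P_c=e^{-it\tilde H}f(\tilde H).
\]
By (E), all commutators of $A$ with
$k(\tilde H)=k(H)+(k(E+1)-k(E))P$ are bounded. Moreover $Q[P,A]Q=0$, and
$\|QKQ\|\to0$ as $J$ shrinks to $E$. So for small $J$, $\tilde H$ satisfies the
inequality in (c) with $K=0$ and with $\theta/2$ in place of $\theta$. Taking
$\vartheta=2c$ and $\mu=-ct$ in (P), with $c>0$ small, we obtain
\[
\|\one(|A|<ct)\,U\,\one(|A|<ct)\|\le C_nt^{-n}.
\]
Let $k\in C_0^\infty(\mathbb R)$ be real and equal to $1$ on $\supp f$. By Lemma
\ref{Ax},
\[
\|\one(|A|\ge ct)\,k(H)\one_L\|\le C_n(L/t)^n .
\]
Since $\one_LU\one_L=(k(H)\one_L)^*\,U\,(k(H)\one_L)$, these two bounds prove
the lemma.
\end{proof}

\begin{thebibliography}{AIIS}

\bibitem[AIIS]{AIIS} T. Adachi, K. Itakura, K. Ito and E. Skibsted,
\emph{New methods in spectral theory of $N$-body Schr\"odinger operators},
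Rev. Math. Phys. \textbf{33} (2021), 2150015; arXiv:1804.07874.

\bibitem[As]{As} S. Ashida,
\emph{Propagation estimates for two-cluster scattering channels of N-body
Schr\"odinger operators}, arXiv:1808.07179.

\bibitem[CGH]{CGH} L. Cattaneo, G. M. Graf and W. Hunziker,
\emph{A general resonance theory based on Mourre's inequality},
Ann. Henri Poincar\'e \textbf{7} (2006), 583--601; arXiv:math-ph/0507063.

\bibitem[CT]{CT} J.-M. Combes and L. Thomas,
\emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger
operators}, Comm. Math. Phys. \textbf{34} (1973), 251--270.

\bibitem[DG]{DG} J. Derezi\'nski and C. G\'erard,
\emph{Scattering Theory of Classical and Quantum $N$-Particle Systems},
Springer, 1997.

\bibitem[En1]{En1} V. Enss,
\emph{Asymptotic completeness for quantum mechanical potential scattering. I},
Comm. Math. Phys. \textbf{61} (1978), 285--291.

\bibitem[En2]{En2} V. Enss,
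\emph{Two-cluster scattering of $N$ charged particles},
Comm. Math. Phys. \textbf{65} (1979), 151--165.

\bibitem[FH]{FH} R. Froese and I. Herbst,
\emph{Exponential bounds and absence of positive eigenvalues for $N$-body
Schr\"odinger operators}, Comm. Math. Phys. \textbf{87} (1982), 429--447.

\bibitem[Ge]{Ge} C. G\'erard,
\emph{Sharp propagation estimates for $N$-particle systems},
Duke Math. J. \textbf{67} (1992), 483--515.

\bibitem[Gr]{Gr} G. M. Graf,
\emph{Asymptotic completeness for $N$-body short-range quantum systems: a new
proof}, Comm. Math. Phys. \textbf{132} (1990), 73--101.

\bibitem[HSS]{HSS} W. Hunziker, I. M. Sigal and A. Soffer,
\emph{Minimal escape velocities},
Comm. Partial Differential Equations \textbf{24} (1999), 2279--2295;
arXiv:math-ph/0002013.

\bibitem[JMP]{JMP} A. Jensen, E. Mourre and P. Perry,
\emph{Multiple commutator estimates and resolvent smoothness in quantum
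scattering theory}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{41} (1984),
207--225.

\bibitem[RS]{RS} C. Radin and B. Simon,
\emph{Invariant domains for the time-dependent Schr\"odinger equation},
J. Differential Equations \textbf{29} (1978), 289--296.

\bibitem[SS]{SS} I. M. Sigal and A. Soffer,
\emph{Local decay and velocity bounds}, preprint, Princeton University, 1988.

\bibitem[Sk]{Sk} E. Skibsted,
\emph{Propagation estimates for $N$-body Schroedinger operators},
Comm. Math. Phys. \textbf{142} (1991), 67--98.

\bibitem[SW]{SW} E. Skibsted and X. P. Wang,
\emph{Spectral analysis of $N$-body Schr\"odinger operators at two-cluster
thresholds}, arXiv:2304.11904.

\bibitem[Wa]{Wa} X. P. Wang,
\emph{Microlocal resolvent estimates for $N$-body Schr\"odinger operators},
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{40} (1993), 337--385.

\end{thebibliography}

\end{document}
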